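\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\mathop\mathrm{Re}\nolimits}
\renewcommand{\Im}{\mathop\mathrm{Im}\nolimits}

\begin{document}

\title[Chromatic roots of complete multipartite graphs]{Asymptotic distribution of chromatic roots of balanced complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit, on the scale $n$, of the chromatic roots of the complete bipartite graph $K_{n,n}$ and of all complete $r$-partite graphs with parts of size $n+o(n)$. The roots fill a real segment and two conjugate analytic arcs with explicit densities, and no root stays away from this set. For $K_{n,n}$, the largest modulus of a root is $(1.59896\ldots+o(1))\,n$, which proves a prediction of Salas and Sokal. The proof uses the saddle point method, with the path of integration found from the topology of the level sets of the phase.
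\end{abstract}

\maketitle

\section{Introduction}

We study the complex zeros of chromatic polynomials of complete multipartite graphs whose parts are large and of nearly equal size. The basic example is the complete bipartite graph $K_{n,n}$. Its chromatic roots grow linearly in $n$ and, after division by $n$, are seen numerically to gather along curves. We prove that they do, identify the curves, and compute the limiting density.

The chromatic polynomial of a graph $G$ is
\begin{equation}
 P(G;q)=\sum_{k}a_{k}\,q(q-1)\cdots(q-k+1),
\label{eq:def_P}
\end{equation}
where $a_{k}$ is the number of partitions of the vertex set into $k$ non-empty independent sets; see for instance~\cite{bre_92}. In the complete $r$-partite graph $K_{n_{1},\dots,n_{r}}$, every independent set lies in a single part. Hence
\begin{equation}
 \sum_{k}a_{k}t^{k}=T_{n_{1}}(t)\cdots T_{n_{r}}(t),\qquad T_{m}(t):=\sum_{k}S(m,k)t^{k},
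\label{eq:product}
\end{equation}
where $S(m,k)$ are the Stirling numbers of the second kind. Throughout the paper, $r\geq2$ is a fixed integer, and
\[
 G_{n}:=K_{n_{1},\dots,n_{r}},\qquad N:=n_{1}+\dots+n_{r},
\]
where the sizes depend on $n$ so that $n_{j}/n\to1$ for each $j$. This covers the Tur\'an graphs.

Complete bipartite graphs have a special place in the theory of chromatic roots. Sokal~\cite{sok_01} proved that all chromatic roots of a graph of maximum degree $d$ satisfy $|q|\leq8d$. The constant was later reduced in~\cite{fer-pro_08,jen-pat-reg_24}, and to $4.25$ in~\cite{ben-reg_25}. Royle~\cite{roy_09} conjectured that, for $d\geq4$, the root of largest modulus belongs to $K_{d,d}$. According to work of Salas and Sokal reported in~\cite{sok_01}, see also~\cite{sok_05,roy_09}, the graph $K_{n,n}$ should have a root $\alpha n+o(n)$, where
\[
 \alpha=-\frac{2}{W(-2/e)}\approx0.678345+1.447937\,\ii
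\]
and $W$ is the Lambert function. The value of $\alpha$ is theirs. As far as we know, no proof has been published, and the limit of the other roots has not been determined. Both problems are settled by Theorems~\ref{thm:main} and~\ref{thm:extremal}.

Several related results are known. Csikv\'ari, Frenkel, Hladk\'y, and Hubai~\cite{csi-etal_17} proved that the holomorphic moments of the scaled chromatic roots converge along every convergent sequence of dense graphs, and they raised the problem of weak convergence. These moments do not determine a measure in $\C$, and so do not locate the roots. Woodall~\cite{woo_77} found real roots of $K_{m,n}$ near the integers up to $m/2$ when $n$ is much larger than $m$. Brown and Wagner~\cite{bro-wag_20} showed that imaginary parts of chromatic roots can grow linearly in the number of vertices. Recently, Sun~\cite{sun_26} used saddle points to estimate chromatic polynomials of complete multipartite graphs at fixed negative arguments.

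Our method comes from the work of Blaschke and \v{S}tampach~\cite{bla-sta_22} on Charlier polynomials with a large negative parameter. They select the dominant saddle point by following how the components of the sublevel sets of the phase merge, read the limiting measure off the jumps of the Cauchy transform, and finish by computing its total mass. Up to normalization, their polynomials arise from~\eqref{eq:def_P} when $\sum_{k}a_{k}t^{k}=(t+an)^{n}$. In our problem, the zeros of~\eqref{eq:product} spread over an interval, across which the limiting phase is not analytic. We therefore work on one side of this interval and include the extrema on the boundary in the analysis.

Section~\ref{sec:main} states the results and describes the method. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, with the topological construction of the paths left to its last subsection. Section~\ref{sec:extremal} proves Theorem~\ref{thm:extremal} and lists questions that remain open.

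\section{The main result and the method}\label{sec:main}

\subsection{Main results}

Logarithms and the function $W$ take their principal values, and $\HH$ is the open upper half-plane. For $0<\eta<\pi$, put
\begin{equation}
 b=b(\eta):=\eta\cot\eta,\qquad \rho=\rho(\eta):=\frac{\eta}{\sin\eta},\qquad
 \lambda(\eta):=\frac{(r-1)e^{b}-re^{-\ii\eta}}{\rho}.
\label{eq:def_lambda}
\end{equation}
The curve $\lambda$ runs in $\HH$ from $\lambda_{0}:=(r-1)e-r$ to $0$. By Lemma~\ref{lem:edge} below, it is a graph over $(0,\lambda_{0})$. Let $L$ be the domain between this graph and the real axis. The function $\rho e^{1-b}$ increases from $1$ to $\infty$, so there is a unique $\eta_{r}$ at which it equals $r/(r-1)$. We set
\[
 \alpha:=\frac{re^{\ii\eta_{r}}}{\rho(\eta_{r})}.
\]
For $r=2$, this is the number from the introduction.

The limit is described in terms of the function
\[
 f(\xi;z):=z\xi+(z-r)\log\xi
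\]
and the solutions of the equation
\begin{equation}
 z\xi=r-(r-1)e^{-\xi}.
\label{eq:saddle}
\end{equation}
For $z\in L$, equation~\eqref{eq:saddle} has two solutions $\xi_{\pm}$ in the domain
\[
 D:=\{\xi \mid -\pi<\Im\xi<0,\ \Re\xi>-\Im\xi\,\cot\Im\xi\},
\]
and they coincide only at $z=\alpha$; see Lemma~\ref{lem:count}. Their order will not matter. For $z\in(0,\lambda_{0})$, we take the real solutions $\xi_{+}>0$ and $\xi_{-}\in(-1,0)$. Let $\beta$ be the smallest $z\in(0,\lambda_{0})$ such that
\begin{equation}
 \Re f(\xi_{+};z)=\Re f(\xi_{-};z).
\label{eq:curve}
\end{equation}
There is exactly one arc $\gamma\subset L\cup\{\beta\}$ from $\alpha$ to $\beta$ on which~\eqref{eq:curve} holds, and it is analytic away from $\alpha$. The existence of $\beta$ and $\gamma$ is proved in Lemma~\ref{lem:real} and Proposition~\ref{prop:arc}. Finally, put
\[
 \Sigma:=[0,\beta]\cup\gamma\cup\bar{\gamma},\qquad
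 \mu_{n}:=\frac{1}{N}\sum_{P(G_{n};q)=0}\delta_{q/n},
\]
where the roots are counted with multiplicity.

\begin{thm}\label{thm:main}
As $n\to\infty$, the measures $\mu_{n}$ converge weakly to a probability measure $\mu$ with support $\Sigma$, and the following hold.
\begin{enumerate}[{\upshape i)}]
 \item The measure $\mu$ is invariant under complex conjugation. The subarc of $\gamma$ from $\alpha$ to a point $z\in\gamma\cap L$ has mass
 \[
  \frac{1}{2\pi r}\left|f(\xi_{+};z)-f(\xi_{-};z)\right|,
 \]
 and the whole arc $\gamma$ has mass $(r-\beta)/(2r)$.
 \item On $[0,\beta]$, the measure $\mu$ has the constant density $1/r$.
 \item The sets $\{q/n\mid P(G_{n};q)=0\}$ converge to $\Sigma$ in the Hausdorff metric.
 \item For each $\varepsilon>0$, there is $\kappa>0$ such that, for all large $n$ and every integer $0\leq k\leq(\beta-\varepsilon)n$, the disk $|q-k|<e^{-\kappa n}$ contains exactly one root of $P(G_{n};\cdot)$. This root is real and simple.
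\end{enumerate}
\end{thm}

In particular, $G_{n}$ has a chromatic root $\alpha n+o(n)$. In the bipartite case, this root is asymptotically the extreme one.

\begin{thm}\label{thm:extremal}
Let $r=2$, and let $q$ run over the chromatic roots of $K_{n,n}$. Then
\[
 \lim_{n\to\infty}\frac{\max|q|}{n}=|\alpha|=1.59896\ldots,\qquad
 \lim_{n\to\infty}\frac{\max\Im q}{n}=\Im\alpha=1.44793\ldots
\]
\end{thm}

\begin{rem}
It follows from Theorem~\ref{thm:main} that $G_{n}$ has $(\beta+o(1))n$ real roots and that the largest of them is $(\beta+o(1))n$. For $r=2$, a numerical solution of~\eqref{eq:curve} gives $\beta\approx0.4697$. Thus about $23.5\%$ of the chromatic roots of a large $K_{n,n}$ are real.
\end{rem}

\subsection{The method}

By Sokal's bound $|q|\leq8d$, all the measures $\mu_{n}$ are supported in one disk. Inside this disk, we proceed in four steps.
\begin{enumerate}[1)]
 \item We write $P(G_{n};nz)$ as a single contour integral and find the limit of its phase.
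 \item We count the saddle points in a strip.
 \item We find a path through the relevant saddle points. This gives the arc $\gamma$ and the limit of the Cauchy transforms $C_{\mu_{n}}(z)=\int(z-w)^{-1}\dd\mu_{n}(w)$.
 \item We compute the densities from the jumps and add up their masses.
\end{enumerate}
Our phase depends on $n$, so we need the following variant of the classical saddle point method~\cite[Chp.~4]{olv_97}.

\begin{lem}\label{lem:spm}
Let $\Pi$ be a polygonal path of finite length, $s_{0}$ an inner point of $\Pi$, and $z_{0}\in\C$. Assume the following.
\begin{enumerate}[{\upshape i)}]
 \item In a disk about $s_{0}$, the functions $F_{n}$ are holomorphic and converge uniformly to $F$. Moreover, $F'(s_{0})=z_{0}$, and near $s_{0}$ the path is a segment on which $F''(s_{0})(s-s_{0})^{2}<0$ for $s\neq s_{0}$.
 \item On $\Pi$, the functions $e^{nF_{n}}$ and $\Re F$ are continuous, and $\limsup_{n}\max_{\Pi}\Re(F_{n}-F)\leq0$.
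 \item On $\Pi$, the function $\Re(F(s)-z_{0}s)$ attains its maximum only at $s_{0}$.
\end{enumerate}
Let $s(z)$ be the solution of $F'(s)=z$ near $s_{0}$. Then, uniformly for $z$ in a neighborhood of~$z_{0}$,
\[
 \frac{1}{n}\log\left|\int_{\Pi}e^{n(F_{n}(s)-zs)}\dd s\right|\to\Re\bigl(F(s(z))-zs(z)\bigr).
\]
\end{lem}

\begin{proof}
By Hurwitz's theorem, the equation $F_{n}'(s)=z$ has a simple solution $s_{n}=s_{n}(z)$ which tends to $s(z)$ uniformly for $z$ near $z_{0}$. Translate a short segment of $\Pi$ centered at $s_{0}$ so that its center is $s_{n}$, and reconnect its end-points. On the translated segment, $\Re(F_{n}(s)-zs)$ is smaller than its value at $s_{n}$ by at least $c|s-s_{n}|^{2}$, with a fixed $c>0$. The derivatives of $F_{n}$ are uniformly bounded there. Hence Laplace's method gives the contribution
\[
 e^{n(F_{n}(s_{n})-zs_{n})}\sqrt{\frac{-2\pi}{nF_{n}''(s_{n})}}\,\bigl(1+o(1)\bigr)
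\]
uniformly in $z$. If the neighborhood of $z_{0}$ is small enough, the two connecting pieces and, by (ii) and (iii), the rest of $\Pi$ contribute exponentially less.
\end{proof}

\section{The chromatic polynomials}\label{sec:proof}

\subsection{An integral representation}

We first need the zeros of the polynomials $T_{m}$. Their distribution was found by Elbert~\cite{elb_01}. We include a short proof of the form that we use.

\begin{lem}\label{lem:touchard}
The zeros of $\tau\mapsto T_{m}(-m\tau)$ lie in an interval $[0,e+o(1)]$. Their normalized counting measures converge weakly to a probability measure $\nu$ on $[0,e]$, and
\begin{equation}
 \int\log\left(1+\frac{t}{\tau}\right)\dd\nu(t)=\frac{1}{\xi}+\xi-\tau-1,\qquad \xi=W(1/\tau),\quad \tau\in\C\setminus[-e,0].
\label{eq:nu}
\end{equation}
\end{lem}

\begin{proof}
Join each element of a set partition to the next element of its block. This identifies $S(m,m-k)$ with the number of $k$-matchings in the bipartite graph with edges $ij'$, $1\leq i<j\leq m$. By the Heilmann--Lieb theorem~\cite{hei-lie_72}, the matching generating polynomial of a graph of maximum degree $d\geq 2$ has all zeros in $(-\infty,-1/(4d-4)]$. So the zeros of $T_{m}$ lie in $[-4m,0]$.

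Let $\tau<-e$, so that $\xi\in(-1,0)$. We have
\[
 T_{m}(m\tau)=\frac{m!}{2\pi\ii}\oint_{|\zeta|=|\xi|}e^{m\tau(e^{\zeta}-1)}\frac{\dd\zeta}{\zeta^{m+1}},
\]
and $\zeta=\xi$ is a simple saddle point. For $\zeta=|\xi|e^{\ii\theta}$ with $0<\theta<\pi$,
\[
 \partial_{\theta}\Re e^{\zeta}=-|\zeta e^{\zeta}|\sin(\theta+|\xi|\sin\theta)<0.
\]
Hence the modulus of the integrand on the circle is largest only at $\xi$. The saddle point method shows that $m^{-1}\log|T_{m}(m\tau)/(m\tau)^{m}|$ tends to the right-hand side of~\eqref{eq:nu}, locally uniformly on $(-\infty,-e)$. This excludes zeros in compact subsets of that interval and determines the moments of every weak limit. Formula~\eqref{eq:nu} then extends by analyticity.
\end{proof}

Let $-nt_{1},\dots,-nt_{N}$ be the zeros of the product~\eqref{eq:product}. Then $0\leq t_{j}\leq e+o(1)$ and $n^{-1}\sum_{j}\delta_{t_{j}}\to r\nu$. Hankel's formula gives
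\[
 q(q-1)\cdots(q-k+1)=\frac{\Gamma(q+1)}{2\pi\ii}\int e^{t}t^{k-q-1}\dd t,
\]
where the contour encircles the negative half-line. We insert this in~\eqref{eq:def_P} and substitute $t=ne^{s}$ and $q=nz$. With $\infty_{\pm}:=+\infty\pm\ii\pi$, the result is
\begin{equation}
 P(G_{n};nz)=\frac{\Gamma(q+1)\,n^{N-q}}{2\pi\ii}\,I_{n}(z),\qquad
 I_{n}(z):=\int_{\infty_{-}}^{\infty_{+}}e^{n(F_{n}(s)-zs)}\dd s,
\label{eq:integral}
\end{equation}
where
\[
 F_{n}(s):=e^{s}+\frac{N}{n}s+\frac{1}{n}\sum_{j=1}^{N}\log(1+t_{j}e^{-s}).
\]
The integrand is an entire function of $s$, and we omit it from the notation below. A shift of $s$ by $-2\pi\ii$ multiplies it by $e^{2\pi\ii q}$. Therefore, for every real $\sigma_{0}$,
\begin{align}
 I_{n}(z)&=\int_{\sigma_{0}-2\pi\ii}^{\sigma_{0}}+\;(1-e^{2\pi\ii q})\int_{\sigma_{0}}^{\infty_{+}},\label{eq:split1}\\
 I_{n}(z)&=\int_{\sigma_{0}-\ii\pi}^{\sigma_{0}+\ii\pi}+\;(1-e^{2\pi\ii q})\int_{\sigma_{0}+\ii\pi}^{\infty_{+}}.\label{eq:split2}
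\end{align}

Write $s=\sigma+\ii\theta$, $\tau=e^{s}$, and $\xi=W(1/\tau)$. On compact sets where $\tau\notin[-e,0]$, the functions $F_{n}$ converge uniformly to
\[
 F(s):=\tau+rs+r\int\log(1+t/\tau)\,\dd\nu(t).
\]
In the strip $|\theta|<\pi$, we have $s=-\xi-\log\xi$. By~\eqref{eq:nu},
\begin{equation}
 F(s)=\frac{r}{\xi}-(r-1)\tau-r\log\xi-r
\label{eq:F}
\end{equation}
there, and this expression is continuous up to the edges of the strip. On every compact subset $K$ of the closed strip,
\begin{equation}
 \limsup_{n\to\infty}\max_{K}\Re(F_{n}-F)\leq0.
\label{eq:upper}
\end{equation}
To see this, replace $\log|\tau+t|$ by the continuous function $\max(\log|\tau+t|,-M)$, let $n\to\infty$, and then apply Dini's theorem as $M\to\infty$.

For $z$ in a compact set and $\sigma$ large, $\Re(F_{n}(s)-zs)\leq-e^{\sigma}/2$ on the edges. Hence Lemma~\ref{lem:spm} also applies to paths that end with a half-line of an edge.

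\subsection{The saddle points}

The saddle points solve $Z(s)=z$, where
\begin{equation}
 Z:=F'=\tau+r\int\frac{\tau\,\dd\nu(t)}{\tau+t}=\frac{r-(r-1)e^{-\xi}}{\xi}.
\label{eq:Z}
\end{equation}
This is equation~\eqref{eq:saddle}. At a saddle point,
\begin{equation}
 F(s)-zs=z-r+f(\xi;z).
\label{eq:value}
\end{equation}
Since $\dd\xi/\dd s=-\xi/(1+\xi)$, we also have
\begin{equation}
 Z'(s)=\frac{r}{\xi(1+\xi)}-(r-1)\tau=Z(s)-\frac{r}{1+\xi}.
\label{eq:Zprime}
\end{equation}

We work in the strip $S:=\{0<\theta<\pi\}$, which the map $s\mapsto\xi$ sends conformally onto $D$; see~\cite{cor-etal_96}. The integral in~\eqref{eq:Z} shows three facts.
\begin{itemize}
 \item In $S$, we have $\Im Z>0$.
 \item On $\R$, the function $Z$ increases from $0$ to $\infty$, and $Z'>0$.
 \item For $\sigma\geq1$, the function $Z(\sigma+\ii\pi)$ is real and decreases from $\lambda_{0}$ to $-\infty$, with $Z'<0$ for $\sigma>1$.
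\end{itemize}
The remaining part $\sigma<1$ of the upper edge corresponds to $\xi=-b-\ii\eta$, $0<\eta<\pi$. There $\tau=-e^{b}/\rho$ and $Z=\lambda(\eta)$, and $Z$ continues analytically across the edge.

\begin{lem}\label{lem:edge}
For $\sigma<1$, we have $\Re Z'(\sigma+\ii\pi)>0$. Hence $\Re Z(\sigma+\ii\pi)$ increases from $0$ to $\lambda_{0}$ on $(-\infty,1]$.
\end{lem}

\begin{proof}
The Taylor series of $1-b=\eta^{2}/3+\cdots$ in powers of $\eta^2$ has positive coefficients. Thus $1-b\geq\eta^{2}/3$ and $-\eta b'\geq2(1-b)$. Since $\rho^{2}=b^{2}+\eta^{2}$ and $\eta b'=b-\rho^{2}$, we obtain
\begin{equation}
 2-b\leq\rho^{2}\leq b^{2}-3b+3.
\label{eq:rho}
\end{equation}
By~\eqref{eq:Zprime} and $r-1\geq r/2$,
\[
 \frac{2}{r}\Re Z'\geq\frac{e^{b}}{\rho}+2\Re\frac{1}{\xi(1+\xi)}=\frac{H}{\rho^{2}|1+\xi|^{2}},
\]
where
\[
 H:=e^{b}\rho\,(1-2b+\rho^{2})-2\rho^{2}-2b(1-2b).
\]
We show that $H>0$.

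Suppose that $0\leq b<1$, and regard $H$ as a polynomial in $\rho$. It is convex for $\rho\geq1$. Its derivative at $\rho=\sqrt{2-b}$ is
\[
 e^{b}(7-5b)-4\sqrt{2-b}\geq(1+b)(7-5b)-2(3-b)=(1-b)(1+5b)>0.
\]
By~\eqref{eq:rho}, $H$ is therefore at least its value at that point, which is
\[
 (1-b)\left(3e^{b}\sqrt{2-b}-4(1+b)\right).
\]
The logarithmic derivative of $e^{b}\sqrt{2-b}/(1+b)$ has the sign of $2b-1$. So the minimum of this function on $[0,1]$ is $\sqrt{2e/3}$. This exceeds $4/3$ because $e>8/3$.

Suppose now that $b=-y<0$, and put $B:=y^{2}+3y+3$. We use $1+2y+\rho^{2}\geq2\rho\sqrt{1+2y}$, then $e^{-y}\sqrt{1+2y}\leq1$ and $\rho^{2}\leq B$, to get
\[
 \frac{H}{2}\geq y(1+2y)-\rho^{2}\left(1-e^{-y}\sqrt{1+2y}\right)\geq Be^{-y}\sqrt{1+2y}-(3-y)(1+y).
\]
This is positive for $y\geq3$. For $y<3$, the Taylor series gives $(3-y)e^{y}\leq3+2y+y^{2}/2$. It remains to note that
\[
 B^{2}(1+2y)-(1+y)^{2}\left(3+2y+\frac{y^{2}}{2}\right)^{2}
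 =6y+11y^{2}+y^{3}\left(8-\frac{y^{3}}{4}\right)+y^{4}\left(\frac{7}{4}-\frac{y}{2}\right)>0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:count}
Let $z\in\HH$. The equation $Z(s)=z$ has two solutions in $S$ if $z\in L$, and one solution otherwise, counted with multiplicity. A double solution occurs exactly for $z=\alpha$. In particular, $\alpha\in L$.
\end{lem}

\begin{proof}
As a function of $\tau$, $Z$ is continuous in the closed upper half-plane, and $Z\sim\tau$ at infinity. When $\tau$ runs through $\R$, the point $Z$ moves from $-\infty$ to $\lambda_{0}$, then along $\lambda$ to $0$, and then to $+\infty$. This is the real line together with the positively oriented boundary of $L$. The argument principle gives the count for $z$ not on $\lambda$.

Let $z$ lie on $\lambda$, and let $p$ be the point of the upper edge with $Z(p)=z$. There is at most one solution in $S$, since the nearby points outside $\bar L$ have only one. There is at least one, since $Z$ is injective near $p$, and so the two solutions for points of $L$ tending to $z$ cannot both tend to $p$.

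By~\eqref{eq:Zprime}, $Z'=0$ means $(1+\xi)e^{-\xi}=r/(r-1)$. Comparing arguments and moduli, we find that the only solution with $-\pi<\Im\xi<0$ is
\[
 \xi_{c}:=b-1-\ii\eta,\qquad \eta=\eta_{r}.
\]
It lies in $D$ if and only if $b>1/2$. If $b\leq1/2$, then~\eqref{eq:rho} would give $\rho e^{1-b}\geq\sqrt{3e/2}>2$, contrary to the definition of $\eta_{r}$. Thus $\xi_{c}\in D$. The critical value is $r/(1+\xi_{c})=\alpha$.
\end{proof}

For $z\in L$, let $s_{\pm}$ be the saddle points corresponding to $\xi_{\pm}$, and put
\[
 \Delta(z):=f(\xi_{+};z)-f(\xi_{-};z).
\]
This function is defined up to sign, and $\Delta^{2}$ is holomorphic in $L$. By~\eqref{eq:value},
\begin{equation}
 \Delta'(z)=s_{-}-s_{+},
\label{eq:Delta}
\end{equation}
which vanishes only at $\alpha$. Hence the set $E:=\{z\in L\mid\Re\Delta(z)=0\}$ is locally an analytic arc, except at $\alpha$. At $\alpha$, the function $\Delta^{2}$ has a triple zero, and three arcs of $E$ meet. The function $|\Re\Delta|$ is subharmonic in the simply connected domain $L$ and does not vanish on any open set. By the maximum principle, $E$ contains no Jordan curve.

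\subsection{The limiting Cauchy transform}

Put
\[
 h_{z}(s):=\Re\bigl(F(s)-zs\bigr).
\]
The next proposition provides the paths for non-real $z$. It is proved in Section~\ref{subsec:paths}.

\begin{prop}\label{prop:paths}
Let $z\in\HH\setminus\{\alpha\}$. There is a polygonal path in $\bar S$ which starts at a real point $\sigma_{0}$, ends with a half-line of the upper edge, and has one of the following properties.
\begin{enumerate}[{\upshape A)}]
 \item The maximum of $h_{z}$ on the path is attained at a single point, which is a saddle point in~$S$.
 \item The point $z$ lies in $E$, and the maximum is attained exactly at $s_{+}$ and $s_{-}$.
\end{enumerate}
Near each of these saddle points, the path is a segment in the direction of steepest descent.
\end{prop}

We call a point of $\HH$ \emph{regular} if $n^{-1}\log|I_{n}|$ converges uniformly to a harmonic function in a neighborhood of it. Otherwise, we call it \emph{singular}.

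Apply~\eqref{eq:split1} with the path from Proposition~\ref{prop:paths}. The factor $1-e^{2\pi\ii q}$ tends to $1$, locally uniformly in $\HH$. Since $t_{j}\geq0$ and $\Im z>0$, the first integral has modulus at most $2\pi\exp\bigl(nF_{n}(\sigma_{0})-n\sigma_{0}\Re z\bigr)$. This is exponentially smaller than the contribution of a saddle point.

In case (A), Lemma~\ref{lem:spm} now shows that the given point is regular. In its neighborhood,
\begin{equation}
 \frac{1}{n}\log|I_{n}(z)|\to\Re\bigl(F(s(z))-zs(z)\bigr),
\label{eq:limit1}
\end{equation}
where $s(z)$ continues the saddle point on the path.

In case (B), we cut the path between the two saddle points and apply Lemma~\ref{lem:spm} to both parts. In a neighborhood of the given point,
\begin{equation}
 \frac{1}{n}\log|I_{n}(z)|\to\max\{h_{z}(s_{+}),h_{z}(s_{-})\}\quad\text{locally uniformly off }E.
\label{eq:limit2}
\end{equation}
By~\eqref{eq:Delta}, the singular points in this neighborhood are exactly the points of $E$.

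For real $z$, the paths can be written down explicitly.

\begin{lem}\label{lem:real}
The number $\beta$ exists. Every $x\in\R$ has a complex neighborhood $V$ with the following properties.
\begin{enumerate}[{\upshape i)}]
 \item If $x>\beta$, then $n^{-1}\log|I_{n}|$ converges uniformly in $V$ to a harmonic function.
 \item If $x<\beta$, then uniformly in $V$,
 \[
  I_{n}(z)=J_{n}(z)\left(1-e^{2\pi\ii q}+O(e^{-2\kappa n})\right),
 \]
 where $\kappa>0$, $J_{n}$ is holomorphic, and $n^{-1}\log|J_{n}|$ converges uniformly to a harmonic function.
 \item If $x=\beta$, then~\eqref{eq:limit2} holds in $V\cap\HH$, and $E\cap V$ is a single analytic arc ending at~$\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $u(\sigma):=F(\sigma)$ and $v(\sigma):=\Re F(\sigma+\ii\pi)$. Since $\partial_{\theta}\Re F=-\Im Z$, the function $\Re F(\sigma+\ii\theta)$ strictly decreases in $|\theta|\in[0,\pi]$. In particular, $v<u$.

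For $x>0$, the convex function $u(\sigma)-x\sigma$ has a unique minimum point $\sigma_{+}(x)$, with value $h_{+}(x)$. By Lemma~\ref{lem:edge}, the function $v(\sigma)-x\sigma$ is strictly decreasing if $x\geq\lambda_{0}$. If $x<\lambda_{0}$, it has exactly one local maximum, at a point $\sigma_{-}(x)>1$, with value $h_{-}(x)$. We put $\sigma_{-}(\lambda_{0}):=1$ and extend $h_{-}$ by continuity. The points $\sigma_{+}$ and $\sigma_{-}+\ii\pi$ are the saddle points corresponding to the real solutions $\xi_{\pm}$. So~\eqref{eq:curve} reads $h_{+}=h_{-}$.

The function $\sigma_{+}$ increases from $-\infty$, the function $\sigma_{-}$ decreases, and $(h_{+}-h_{-})'=\sigma_{-}-\sigma_{+}$. Let $x_{1}\leq\lambda_{0}$ be the supremum of those $x\in(0,\lambda_{0})$ with $\sigma_{+}<\sigma_{-}$. Then $h_{+}-h_{-}$ strictly increases on $(0,x_{1})$. It tends to $-\infty$ as $x\to0+$, because $u(\sigma)\to-\infty$ as $\sigma\to-\infty$. At $x_{1}$, either $\sigma_{+}=\sigma_{-}$, or $x_{1}=\lambda_{0}$ and $\sigma_{+}<\sigma_{-}$. In both cases,
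\[
 h_{-}(x_{1})\leq v(\sigma_{+})-x_{1}\sigma_{+}<h_{+}(x_{1}).
\]
Thus $h_{+}-h_{-}$ has exactly one zero in $(0,x_{1})$, and this zero is $\beta$.

We now use~\eqref{eq:split2} and denote its second integral by $J_{n}$. For $x>0$, take $\sigma_{0}=\sigma_{+}(x)$. Then Lemma~\ref{lem:spm} applies to the first integral, with the maximal value $h_{+}(x)$. For $x\leq0$, take $\sigma_{0}<1$ so small that $u(\sigma_{0})-x\sigma_{0}<h_{-}(x)$.

Let $x>\beta$. The maximum of $v(\sigma)-x\sigma$ on $[\sigma_{0},\infty)$ is attained at $\sigma_{0}$, or at $\sigma_{-}>\sigma_{0}$. The second case requires $x<x_{1}$. In either case, the maximum is smaller than $h_{+}(x)$. By~\eqref{eq:upper}, the second term of~\eqref{eq:split2} is exponentially negligible in a small $V$. This proves~(i).

Let $x\leq\beta$. Then $\sigma_{0}<\sigma_{-}$ and
\[
 v(\sigma_{0})-x\sigma_{0}<u(\sigma_{0})-x\sigma_{0}\leq h_{-}(x).
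\]
Hence Lemma~\ref{lem:spm} applies to $J_{n}$ at the point $\sigma_{-}+\ii\pi$. For $x<\beta$, the second inequality is strict. The first integral is then exponentially smaller than $J_{n}$ in a small $V$, which gives~(ii).

For $x=\beta$, Lemma~\ref{lem:spm} applies to both integrals. We have $Z'(\sigma_{+})>0>Z'(\sigma_{-}+\ii\pi)$, so both saddle points move into $S$ when $z$ moves into $\HH$. They are therefore $s_{\pm}$, and~\eqref{eq:limit2} follows. The curve on which their heights agree is transversal to $\R$, because $\sigma_{+}\neq\sigma_{-}$.
\end{proof}

\begin{prop}\label{prop:arc}
The singular points together with $\beta$ form an arc $\gamma$ from $\alpha$ to $\beta$, analytic away from $\alpha$. It is the only arc in $E\cup\{\beta\}$ with these end-points.
\end{prop}

\begin{proof}
Let $X$ consist of $\beta$ and the singular points. The set of singular points is closed in $\HH$, and by Proposition~\ref{prop:paths} it lies in $E$. By Lemma~\ref{lem:real}, its closure meets $\R$ only at $\beta$. Hence $X$ is compact.

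Near any of its points other than $\alpha$ and $\beta$, the set $X$ coincides with $E$, by case (B). Near $\beta$, it is an arc ending at $\beta$. Near $\alpha$, each of the three open arcs of $E$ is either contained in $X$ or disjoint from it, since its intersection with $X$ is open and closed in that arc. Thus $X$ is a finite graph in which all points other than $\alpha$ and $\beta$ have degree two, and $\beta$ has degree one.

This graph has no cycle, since $E$ has none. Its component containing $\beta$ is therefore a tree with a second leaf, which can only be $\alpha$. So this component is an arc from $\beta$ to $\alpha$. Another component would be a tree with all degrees equal to two, which is impossible. A second arc in $E\cup\{\beta\}$ from $\alpha$ to $\beta$ would agree with $\gamma$ near $\beta$ and create a Jordan curve in $E$.
\end{proof}

\begin{thm}\label{thm:cauchy}
Locally uniformly in $\HH\setminus\gamma$,
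\[
 \lim_{n\to\infty}C_{\mu_{n}}(z)=\frac{1}{r}\log\left(re^{\xi(z)}-r+1\right),
\]
where $\xi(z)$ is a holomorphic solution of~\eqref{eq:saddle} in $\HH\setminus\gamma$. Outside $L$, it is the unique solution in $D$.
\end{thm}

\begin{proof}
Every point of $\HH\setminus\gamma$ is regular, and so it falls under case (A). By~\eqref{eq:integral}, \eqref{eq:limit1}, and Stirling's formula,
\begin{equation}
 \frac{1}{n}\log\left|n^{-N}P(G_{n};nz)\right|\to\Re\bigl(z\log z-z+F(s(z))-zs(z)\bigr)
\label{eq:potential}
\end{equation}
locally uniformly. The left-hand side equals $(N/n)\int\log|z-w|\,\dd\mu_{n}(w)$. Differentiating, we obtain $rC_{\mu_{n}}(z)\to\log z-s(z)$. In particular, $s(z)$ does not depend on the chosen path and is holomorphic. Finally, $ze^{-s}=re^{\xi}-r+1$ by~\eqref{eq:Z}.
\end{proof}

\subsection{The limiting measure}

We can now complete the proof of Theorem~\ref{thm:main}.

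First, we locate the roots. Consider a neighborhood from Lemma~\ref{lem:real}(ii), shrunk slightly if necessary. By Rouch\'e's theorem, for large $n$ the function $I_{n}$ has exactly one zero in each disk $|q-k|<e^{-\kappa n}$, $k\in\mathbb{Z}$, in this neighborhood, and it has no other zeros there. For $k<0$, this zero must cancel the pole of $\Gamma(q+1)$ in~\eqref{eq:integral}, so it is not a root of $P$. For $k\geq0$, it is a simple root of $P$, and it is real by symmetry. Covering $[0,\beta-\varepsilon]$ by finitely many neighborhoods proves claim (iv).

The same argument shows that no scaled roots approach $(-\infty,0)$. By Lemma~\ref{lem:real}(i) and Proposition~\ref{prop:arc}, none approach $(\beta,\infty)$ or $\HH\setminus\gamma$. By symmetry and Sokal's bound, every neighborhood of $\Sigma$ contains all the scaled roots for large $n$.

Let $\mu$ be a weak limit point of $(\mu_{n})$. It is a symmetric probability measure carried by $\Sigma$. By Theorem~\ref{thm:cauchy}, its Cauchy transform is determined almost everywhere. Hence the limit point is unique, and $\mu_{n}\to\mu$.

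The description of the roots near $(0,\beta)$ shows that $\mu$ has the density $1/r$ on this interval. Near an inner point of $\gamma$, formulas~\eqref{eq:limit2} and~\eqref{eq:potential} show that the Cauchy transform of $r\mu$ jumps by $\pm(s_{-}-s_{+})$. By the Plemelj--Sokhotski formula and~\eqref{eq:Delta},
\[
 \dd\mu=\frac{|s_{-}-s_{+}|}{2\pi r}\,|\dd z|=\frac{|\dd\Delta|}{2\pi r}
\]
on the open arc. There $\Delta$ is purely imaginary and has a non-zero derivative, and it vanishes at $\alpha$. Thus the open subarc from $\alpha$ to $z$ has mass $|\Delta(z)|/(2\pi r)$.

It remains to exclude atoms at $0$, $\beta$, $\alpha$, and $\bar\alpha$, which we do by adding up the masses. As $z\to\beta$ along $\gamma$, we have $\arg\xi_{+}\to0$ and $\arg\xi_{-}\to-\pi$, and both solutions become real. Hence $|\Delta(z)|\to\pi|r-\beta|$. The open segment and the two open arcs have the total mass
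\[
 \frac{\beta}{r}+\frac{|r-\beta|}{r}.
\]
This cannot exceed $1$, so $\beta\leq r$ and the sum equals $1$. Thus there are no atoms, and claims (i) and (ii) follow. The densities are positive, so the support of $\mu$ is all of $\Sigma$. Together with the location of the roots, this proves claim (iii). \qed

\subsection{A construction of the paths}\label{subsec:paths}

This subsection proves Proposition~\ref{prop:paths}. Fix $z\in\HH\setminus\{\alpha\}$ and write $h=h_{z}$. This function is continuous in $\bar S$ and harmonic in $S$, with
\[
 \partial_{\sigma}h=\Re Z-\Re z,\qquad \partial_{\theta}h=\Im z-\Im Z.
\]
If $0<\Re z<\lambda_{0}$, let $p$ be the point of the upper edge with $\Re p<1$ and $\Re Z(p)=\Re z$.

\begin{lem}\label{lem:components}
Let $c\in\R$. Every component $C$ of the set $\{s\in\bar S\mid h(s)<c\}$ has at least one of the following types:
\begin{enumerate}[{\upshape a)}]
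 \item $C$ meets the real axis;
 \item $C$ contains $\sigma+\ii\pi$ for all large $\sigma$;
 \item $z\in L$ and $p\in C$.
\end{enumerate}
There is at most one component of each type.
\end{lem}

\begin{proof}
The last claim is clear for (b) and (c). For (a), it holds because $h$ is convex on $\R$.

Suppose that $C$ is bounded. Then $h$ attains its minimum over $C$, necessarily at a point of $\partial S$. If this point is real, $C$ has type (a). Otherwise, it is a local minimum of $h$ along the upper edge. By Lemma~\ref{lem:edge} and the monotonicity of $Z$ on the rest of the edge, it must be $p$. Moreover, $\partial_{\theta}h(p)\leq0$. Equality is impossible at a minimum, because $\partial_{\theta}^{2}h(p)=-\Re Z'(p)<0$. Thus $\Im z<\Im Z(p)$, which means that $z\in L$.

Suppose that $C$ is unbounded to the left. By~\eqref{eq:F},
\[
 h(s)=-\sigma\Re z-r\log|\sigma|+O(1),\qquad\sigma\to-\infty,
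\]
uniformly in $\theta$. Hence $\Re z\leq0$. Then $h<c$ in the whole of a left half-strip, and $C$ has type~(a).

Suppose that $C$ is unbounded to the right. As $\sigma\to+\infty$,
\[
 h(s)=e^{\sigma}\cos\theta+O(\sigma),\qquad \partial_{\theta}h=-e^{\sigma}\sin\theta+O(1).
\]
A point of $C$ with large $\sigma$ therefore has $\theta>\pi/3$, and $h$ decreases in $\theta$ on $[\pi/3,2\pi/3]$. For large $R$, we have $h<c$ on the connected set $\{\sigma\geq R,\ \theta\geq2\pi/3\}$. So $C$ contains this set and has type (b).
\end{proof}

All saddle points in $S$ are simple, since $z\neq\alpha$. Near a saddle point of height $c$, the set $\{h<c\}$ consists of two sectors, separated by two sectors where $h>c$. We say that the saddle point \emph{joins} the components of $\{h<c\}$ that contain the two lower sectors.

These two components are different. Otherwise, there would be a Jordan curve in $\bar S$ on which $h\leq c$ and which passes through the saddle point from one lower sector to the other. It would enclose one of the upper sectors, contrary to the maximum principle. For the same reason, two saddle points of the same height cannot join the same pair of components.

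The components are relatively open in $\bar S$, so any two points of a component can be connected within it by a polygonal path. Hence a saddle point that joins a component of type (a) to one of type (b) yields a path with property (A). By Lemma~\ref{lem:count}, there are three cases.

\textbf{1) The case $z\notin L$.} There is one saddle point, and type (c) does not occur. The two components that it joins must have the types (a) and (b). So (A) holds.

\textbf{2) The case $z\in L$ with heights $c_{1}<c_{2}$.} If the lower saddle point joins the types (a) and (b), then (A) holds. Otherwise, it joins the component containing $p$ to a component of type (a) or (b). At the level $c_{2}$, these two lie in a single component. Thus every component of $\{h<c_{2}\}$ has type (a) or (b). The higher saddle point then joins these two types, and (A) holds again.

\textbf{3) The case $z\in L$ with equal heights.} If one of the saddle points joins the types (a) and (b), then (A) holds. Otherwise, each of them joins the component containing $p$ to another component. These other two components are different, so one has type (a) and the other has type (b). A path through the three components and the two saddle points has property~(B).

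This proves Proposition~\ref{prop:paths}. \qed

\section{An application to extremal chromatic roots}\label{sec:extremal}

\subsection{The extreme roots of complete bipartite graphs}

Let $r=2$. By Theorem~\ref{thm:main}(iii), Theorem~\ref{thm:extremal} will follow once we show that $|z|$ and $\Im z$ attain their maxima over $\Sigma$ at $\alpha$. We prove that $\gamma$ cannot cross a certain broken line with its corner at~$\alpha$.

Solving $\rho e^{1-b}=2$ gives $\eta_{2}=1.13267\ldots$, and hence
\[
 \alpha=0.67834\ldots+1.44793\ldots\ii,\qquad |\xi_{c}|=1.2260\ldots,\qquad |1+\xi_{c}|=1.2508\ldots
\]
It also gives
\begin{equation}
 97^{\circ}<\arg\left(-\frac{(1+\xi_{c})^{2}}{\alpha\xi_{c}}\right)<99^{\circ}.
\label{eq:angle}
\end{equation}

Put $L':=L\cap\{\Im z>1.42\}$. The function $\Im\lambda(\eta)=2\sin^{2}\eta/\eta$ is log-concave, so $L'$ is connected. Its maximum is less than $1.45$. Further, $\Im\lambda(\eta_{2})>1.42>\Im\lambda(1.4)$ and $\Re\lambda(1.4)>0.65$. Since $\Re\lambda$ decreases, every $z\in L'$ satisfies
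\[
 0.65<\Re z<e-2,\qquad 1.42<\Im z<1.45.
\]
Consequently, $L'$ lies in the disk $U:=\{|z-\alpha|<0.05\}$.

We next estimate $\Delta'$ in $U$. Write $\xi=\xi_{c}+\varepsilon$. From $e^{-\xi_{c}}=\alpha=2/(1+\xi_{c})$, we get
\[
 Z-\alpha=-\frac{\alpha\varepsilon^{2}}{2\xi_{c}\,k(\varepsilon)^{2}},\qquad
 k(\varepsilon)^{2}:=\frac{1+\varepsilon/\xi_{c}}{2(e^{-\varepsilon}-1+\varepsilon)/\varepsilon^{2}},\qquad k(0)=1.
\]
For $|\varepsilon|\leq0.4$, the numerator of $k^2$ differs from $1$ by less than $0.33$, and its denominator by less than $0.15$. Thus $|k|^{2}<1.57$ and $|\arg k|<14^{\circ}$.

For $z\in U$, put $w^{2}:=-2\xi_{c}(z-\alpha)/\alpha$. The equation $Z=z$ splits into the two equations $\varepsilon=\pm wk(\varepsilon)$. Since $|wk|^{2}<0.13<0.4^{2}$, each of them has exactly one solution $\varepsilon_{\pm}$ in $|\varepsilon|<0.4$ by Rouch\'e's theorem, and none on the boundary circle. As $L'$ is connected and contains $\alpha$, the points $\xi_{c}+\varepsilon_{\pm}$ are the solutions $\xi_{\pm}$ for all $z\in L'$. We use them to extend $\Delta^{2}$ to $U$.

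By~\eqref{eq:Delta} and $s=-\xi-\log\xi$,
\[
 \Delta'(z)=w\,\bigl(k(\varepsilon_{+})+k(\varepsilon_{-})\bigr)\,M,
\]
where $M$ is the mean of $1+1/\xi$ over the segment from $\xi_{-}$ to $\xi_{+}$. For $|\varepsilon|\leq0.4$,
\[
 \left|\frac{1+1/\xi}{1+1/\xi_{c}}-1\right|=\left|\frac{\varepsilon}{\xi(1+\xi_{c})}\right|<0.39.
\]
So the arguments of $M$ and $1+1/\xi_{c}$ differ by less than $23^{\circ}$. Altogether,
\[
 \Delta'(z)^{2}=-\frac{(1+\xi_{c})^{2}}{\alpha\xi_{c}}\,(z-\alpha)\,\Theta(z),\qquad \Theta(z)\neq0,\quad|\arg\Theta(z)|<74^{\circ}.
\]

Consider a ray $z=\alpha+te^{\ii\varphi}$, $0<t<0.05$. By~\eqref{eq:angle}, the argument of $(\dd\Delta/\dd t)^{2}$ differs from $98^{\circ}+3\varphi$ by less than $75^{\circ}$. For $\varphi=180^{\circ}$ and for $\varphi=-30^{\circ}$, this square is therefore never a negative number. Hence $\Re\Delta$ is strictly monotone along each of these two rays, and it vanishes only at $\alpha$.

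Let $\Lambda$ be the union of the two full rays. Over the interval $0\leq\Re z\leq e-2$, this broken line stays above the height $1.42$. So it meets $L$ only within $L'$, and it meets $\gamma$ only at $\alpha$. Since $\gamma$ ends on the real axis, the rest of $\gamma$ lies below $\Lambda$. Thus $\Im z\leq\Im\alpha$ on $\Sigma$. Moreover, for $0<t<0.05$,
\[
 \bigl|\alpha+te^{-\ii\pi/6}\bigr|^{2}-|\alpha|^{2}=t\left(t+\sqrt{3}\Re\alpha-\Im\alpha\right)<0.
\]
Every point of $\bar L$ below $\Lambda$ therefore has modulus less than $|\alpha|$. This completes the proof of Theorem~\ref{thm:extremal}. \qed

\subsection{Concluding remarks}

\begin{enumerate}[1.]
 \item By Theorem~\ref{thm:extremal}, no bound $|q|\leq Cd+o(d)$ for the chromatic roots of graphs of maximum degree $d$ can hold with $C<1.59896$. If Royle's conjecture is true, then $|\alpha|$ is the optimal asymptotic constant. We do not prove that conjecture.

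 \item The graphs $K_{\lfloor N/2\rfloor,\lceil N/2\rceil}$ have $N$ vertices and a chromatic root with imaginary part $(0.72396\ldots+o(1))N$. To our knowledge, this is the largest rate proved for the problem studied in~\cite{bro-wag_20}.

 \item Theorem~\ref{thm:main} answers the question of weak convergence from~\cite{csi-etal_17} for balanced complete multipartite graphs. We make no claim about parts of different asymptotic sizes. In that case, the monotonicity in Lemma~\ref{lem:edge} is not available, and a path may be forced over a maximum on the part of the edge where the integrand oscillates. Other branches of $W$ would then have to be considered.
\end{enumerate}

\end{document}
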